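# Integral quantization of all conjugacy class closures of matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Jordan type we give explicit relations in the two-parameter reflection equation algebra that quantize the closure of the conjugacy class. The quotient is free over $\mathbb Z[q^{\pm1},t,\mu]$, where $\mu$ is the list of eigenvalues. Its fibre over any field is a domain with a good filtration, including at roots of unity. The classical limit gives the equations of all conjugacy class closures of matrices in every characteristic.

## 1. Introduction

### Previous results

Donin and Mudrov [DM1] quantized the symmetric orbits, some bisymmetric orbits and the square-zero nilpotent orbits of $GL_n$ as quotients of the reflection equation (RE) algebra. The best later results for $GL_n$ that I know are the following.

* In [DM2] they constructed formal quantizations, over $\mathbb C[[t,h]]$, of semisimple orbits and their degenerations, using generalized Verma modules. They found defining relations for the semisimple orbits.
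* Domokos [Dom] gave relations over $\mathbb C[q]_{(q-1)}$ for certain orbit closures of maximal dimension, including the nilpotent cone. Aizenbud and Yacobi [AY] proved that the RE algebra is free over its invariants for generic $q$.
* At $q=1$ in characteristic zero, Weyman [W] proved that the equations proposed by De Concini–Procesi [DP] and Tanisaki [T] generate the ideals of nilpotent orbit closures. Oshima [O] quantized the equations of all classes in $U(\mathfrak{gl}_n(\mathbb C))$.
* At $q=1$ in positive characteristic, the closures are normal [D1], and the Hamiltonian quantizations of the nilpotent ones are classified in [ATW]. To my knowledge their equations were known only in special cases, notably the varieties $\{x^e=0\}$ [MWY].

The new result is one explicit presentation that works for all Jordan types, all values of $q$ and $t$, and all characteristics.

### The main theorem

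Put $\omega=q-q^{-1}$. Let $V$ have basis $v_1,\dots,v_n$, and define
$$S(v_i\otimes v_j)=\begin{cases}v_j\otimes v_i&i<j,\\ q\,v_i\otimes v_i&i=j,\\ v_j\otimes v_i+\omega\,v_i\otimes v_j&i>j.\end{cases}$$
The operators $S_i$ give the Hecke algebra action on $V^{\otimes r}$. The quantum exterior power $\Lambda^r\subset V^{\otimes r}$ is the image of $\sum_w(-q)^{-\operatorname{length}(w)}S_w$.

Given elements $L_{ij}$ of an algebra $\mathcal L$, define operators on $\mathcal L\otimes V$ and $\mathcal L\otimes V^{\otimes r}$ by
$$X(a\otimes v_j)=\sum_i aL_{ij}\otimes v_i,\qquad X_1=X\otimes\mathrm{id},\qquad X_{i+1}=S_iX_iS_i+tS_i .$$
From now on $\mathcal L$ is the $\mathbb Z[q^{\pm1},t]$-algebra with generators $L_{ij}$ and relation $X_1X_2=X_2X_1$. Up to conventions it is the two-parameter RE algebra of [DM2], and at $t=0$ it is the algebra of [DM1].

As in the affine Hecke algebra, the $X_i$ commute, and symmetric polynomials in them commute with the $S_i$. Hence
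$$\Delta_r(u)=(u-X_1)\cdots(u-X_r)\big|_{\mathcal L\otimes\Lambda^r}$$
is a monic polynomial whose coefficients are commuting matrices over $\mathcal L$.

Fix a partition $\mathbf n=(n_1\ge\dots\ge n_\ell>0)$ of $n$, and let $R=\mathbb Z[q^{\pm1},t,\mu_1,\dots,\mu_\ell]$. Set
$$\mu_{j,0}=\mu_j,\qquad \mu_{j,s+1}=q^{-2}\mu_{j,s}-q^{-1}t,\qquad g_r(u)=\prod_{j=1}^{\ell}\ \prod_{0\le s<\min(r,n_j)}(u-\mu_{j,s}).$$
Let $\mathcal B$ be the quotient of $\mathcal L[\mu_1,\dots,\mu_\ell]$ by the relations
$$\Delta_r(u)\ \text{ divides }\ g_r(u),\qquad r=1,\dots,n. \tag{1}$$
This means that all matrix entries of the coefficients of the remainder are set to zero. We grade $\mathcal B$ by giving $L_{ij}$, $t$ and $\mu_j$ degree one. For $r=1$ the relation is $\prod_j(X-\mu_j)=0$, as in [DM1, DM2]. For $r=n$ it fixes the quantum characteristic polynomial.

For scalars $\mu_j$, let $O(\mathbf n,\mu)$ be the conjugacy class whose Jordan type at each eigenvalue $a$ is the transpose of the partition $(n_j:\mu_j=a)$. Over an algebraically closed field every class has this form. Put $O_{\mathbf n}=O(\mathbf n,0)$.

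**Theorem A.**

1. *$\mathcal B$ is an $\mathcal O_q(GL_n)$-comodule algebra and a free $R$-module. It has a homogeneous basis with $\dim\mathbb C[\overline{O}_{\mathbf n}]_d$ elements of degree $d$.*
2. *For every homomorphism from $R$ to a field $k$, the algebra $k\otimes_R\mathcal B$ is a domain and has a good filtration.*
3. *If $k$ is algebraically closed, $q\mapsto1$ and $t\mapsto0$, then $k\otimes_R\mathcal B$ is the coordinate ring of the reduced variety $\overline{O(\mathbf n,\mu)}$.*

**Corollary B.** *Put $\delta_r=\sum_j\max(n_j-r,0)$. The following schemes are flat over $\mathbb Z$ and have reduced geometric fibres.*

1. *The scheme of $n\times n$ matrices $x$ such that all minors of $u-x$ of size $n-r$ are divisible by $u^{\delta_r}$, for $0\le r<n$.*
2. *The scheme of quotient $\mathcal O[u]$-modules $M$ of $\mathcal O[u]^N$, locally free of rank $n$ over $\mathcal O$, with $\operatorname{Fitt}_r(M)\subset(u^{\delta_r})$ for all $r$.*

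Part 1 removes the characteristic assumption from Weyman's theorem, which we do not use. Part 2 is the Finkelberg–Mirković description of spherical Schubert varieties in type A, known to be reduced in characteristic zero [KMWY].

The relations (1) are modelled on [T, O]. The induction in the proof removes a column from the Jordan diagram, following Kraft and Procesi [KP]. The use of good filtrations follows [D1], and pushing resolutions forward from a Grassmannian follows [W]. A weight bound on these resolutions (Proposition 8) makes the induction work over every field and for every $q$.

## 2. Standard facts

In §§2–6, $k$ is a field, $q\in k^\times$, $t=0$, and $A$ is the corresponding specialization of $\mathcal L$.

Let $G$ be quantum $GL_n$, and let $B$ be the stabilizer of the standard flag in $V$. Modules over a quantum group are comodules over its coordinate algebra. Duals have evaluation $M\otimes M^\vee\to k$. We write $\Lambda^{r\vee}=(\Lambda^r)^\vee$ and $\Lambda^\gamma=\Lambda^{\gamma_1}\otimes\Lambda^{\gamma_2}\otimes\cdots$.

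The braiding $\beta$, with $\beta_{V,V}=S$, is triangular:
$$\beta(x\otimes y)=q^{(\operatorname{wt}x,\operatorname{wt}y)}y\otimes x+\sum y'\otimes x'. \tag{2}$$
Here each $x'$ has higher weight than $x$ and lies in the $B$-submodule generated by $x$.

Graded modules are nonnegatively graded with finite-dimensional components. A module is *good* if it is filtered, degree by degree, by induced modules $\nabla(\nu)$. We write $M\le c$ if every coordinate of every weight of $M$ is at most $c$.

**(S1) Good filtrations** [D2, D3]. These references use a torus twist of $G$, which does not affect the following statements.

* Kempf's vanishing theorem and the tensor identity hold. With our $B$, Kempf's theorem applies to weakly increasing weights. Also $R\operatorname{Ind}_B^G\xi=0$ if $\xi_i-\xi_{i+1}=1$ for some $i$.
* Good modules are closed under tensor products, extensions, summands and cokernels of injections. The $\Lambda^\gamma$, their duals and their tensor products are tilting.
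* $\operatorname{Ext}^{>0}(T,M)=0$ if $M$ is good and $T$ is tilting or Weyl. In particular, *maps from tilting modules lift along surjections with good kernel*.
* A finite-dimensional good module $M$ is a quotient of a tilting module with good kernel. If $M\le0$, one can use a direct sum of modules $(\Lambda^\gamma)^\vee$.
* If $M$ is good, its largest submodule $M_{\le c}$ satisfying the bound $\le c$ is good. The quotient is filtered by modules $\nabla(\nu)$ with $\nu_1>c$.

**(S2) Maps between exterior powers** [Br, Theorem 4]. The space $\operatorname{Hom}_G(\Lambda^\gamma,\Lambda^\delta)$ is spanned by double coset diagrams. Such a diagram splits each source factor into exterior powers, one for each target factor, permutes these by a reduced braid, and merges them. All crossings have one sign, and either sign may be used. These maps are restrictions of Hecke algebra elements that do not depend on $n$.

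**(S3) Quantum matrices** [HH]. Let $F$ be the algebra of quantum $n\times n$ matrices. It is an iterated Ore extension with the usual PBW basis. As a $G\times G$-module, $F_d$ is the quotient of $V^{\otimes d}\boxtimes(V^{\otimes d})^\vee$ by the relations $S_ix\boxtimes y=x\boxtimes S_i^\vee y$. The product is
$$(x\boxtimes y)(x'\boxtimes y')=(x'\otimes x)\boxtimes(y\otimes y'),$$
so tensor products are reversed for the first copy of $G$. We place $v_j\boxtimes v_i^\vee$ in row $i$ and column $j$.

Order the partitions $\gamma$ of $d$ with $\gamma_1\le n$ in decreasing lexicographic order. The images of the coefficient maps $\Lambda^\gamma\boxtimes(\Lambda^\gamma)^\vee\to F_d$ give the *Cauchy filtration*. Its factors are $\nabla(\gamma^t)\boxtimes\nabla(-w_0\gamma^t)$. The map onto each factor is the product of two canonical surjections, both with good kernel.

**(S4) Transmutation** [Mj, §7.4]. The functor $\Theta:M\boxtimes M'\mapsto M\otimes M'$ from $G\times G$-modules to $G$-modules is monoidal via
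$$\beta_{M\otimes M',N}\otimes\mathrm{id}:\ (M\otimes M')\otimes(N\otimes N')\to N\otimes M\otimes M'\otimes N'.$$
We have $A=\Theta(F)$, with $L_{ij}=v_j\otimes v_i^\vee$. In particular $A$ is good.

We record two consequences of (S4). For an equivariant endomorphism $f$ of the left $A$-module $A\otimes M$, put
$$\widehat f=(\mathrm{id}\otimes\mathrm{ev})(f\otimes\mathrm{id}):A\otimes M\otimes M^\vee\to A .$$
Its image is the left ideal generated by the entries of $f$. For $M=\Lambda^\gamma$, let $L_M$ be the endomorphism for which $\widehat{L_M}$ extends the coefficient map. It is natural in $M$, and the product formula reads
$$L_V=X,\qquad L_{N\otimes M}=(L_N\otimes\mathrm{id})\,\beta_{M,N}\,(L_M\otimes\mathrm{id})\,\beta_{M,N}^{-1}. \tag{3}$$
Thus $L_{V^{\otimes d}}$ is $X_1\cdots X_d$ times the inverse full twist, and $L_{\Lambda^r}=q^{r(r-1)}X_1\cdots X_r$.

Next, let $\iota:V\otimes A\otimes V^\vee\to A$ send $v\otimes(x\otimes y)\otimes\varphi$ to $(v\otimes x)\otimes(y\otimes\varphi)$. The product formula and the relations of $F$ give
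$$a\cdot(v\otimes\varphi)=\iota(\beta(a\otimes v)\otimes\varphi),\qquad (v\otimes\varphi)\cdot a=\iota(v\otimes\beta(\varphi\otimes a)). \tag{4}$$
Hence $G$-stable left ideals of $A$ are two-sided, and invariants are central. Left multiplication by an invariant agrees with multiplication in the domain $F$. So nonzero invariants are not zero divisors.

## 3. Matrices with image in a subspace

Write $n=m+c$ with $c\ge1$. Put $W=\langle v_1,\dots,v_m\rangle$ and $K=\langle v_{m+1},\dots,v_n\rangle$. Let $P\subset G$ stabilize $W$, let $H$ be its quotient quantum $GL(W)$, and let $A'$ be the RE algebra of $W$. We inflate $H$-modules to $P$. For $M=\Lambda^\gamma$, let $M_W\subset M$ be the corresponding product of exterior powers of $W$.

Let $\bar F$ be the quotient of $F$ by its last $c$ rows. The formula in (S4) still makes sense when $N'$ is only a $P$-module. We obtain a $P$-equivariant $A$-module
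$$Q=\Theta(\bar F)=A/\mathfrak k,\qquad \mathfrak k=\sum_{i>m,\ j}AL_{ij}.$$
By (2) and (4), both the left and the right ideal generated by these rows equal $\iota(V\otimes A\otimes W^\perp)$. So $Q$ is an algebra. The coefficient map of $M$ into $\bar F$ factors through $M\boxtimes M_W^\vee$, and therefore
$$L_M(Q\otimes M)\subset Q\otimes M_W. \tag{5}$$

**Lemma 1.** *The entries $L_{ij}$ with $i,j\le m$ generate a copy of $A'$ in $Q$, and $Q$ is a free right $A'$-module. If $I'\subset A'$ is an $H$-stable ideal and $A'/I'$ is a domain, then $QI'$ is an ideal and $Q/QI'$ is a domain.*

*Proof.* Over $Q$, write $Y$ and $Z$ for the restrictions of $X$ to $W$ and $K$. On $W\otimes K$ the operator $S$ is the flip $\pi$. Restricting $X_1SX_1S=SX_1SX_1$ to $W\otimes W$ gives the reflection equation for $Y$. Restricting it to $K\otimes K$ and to $W\otimes K$ gives
$$Z_1\pi Z_1S=SZ_1\pi Z_1,\qquad Y_1SZ_1\pi=SZ_1\pi Y_1 .$$
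The first equation defines the algebra $\mathcal Z$ of quantum $m\times c$ matrices, with the rows in reverse order. By naturality of $\beta$, the second says that
$$\sum_i aZ_{ij}\otimes v_i=\sum_iZ_{ij}\,\beta_{W,A'}(v_i\otimes a)$$
for the generators $a$ of $A'$. The hexagon identity extends this to all $a\in A'$. By (2),
$$aZ_{ij}=q^{(\operatorname{wt}a)_i}Z_{ij}a+\sum_{i'>i}Z_{i'j}a_{i'}, \tag{6}$$
with each $a_{i'}$ in the $H$-submodule generated by $a$.

So multiplication $\mathcal Z\otimes A'\to Q$ is onto. Both sides have Hilbert series $(1-z)^{-mn}$, so it is bijective.

By (6), $QI'$ is an ideal. Filter $Q/QI'=\mathcal Z\otimes A'/I'$ by the sum of the row indices in $\mathcal Z$. Passing to lowest terms removes the sum in (6). The resulting ring is an iterated Ore extension of $A'/I'$, hence a domain. ∎

## 4. Operators on exterior powers

Let $E_r$ be the algebra of equivariant endomorphisms of the $A$-module $A\otimes\Lambda^r$. Since $\Lambda^n$ is a line, we can write
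$$\Delta_n(u)=\chi(u)=\sum_i(-1)^i\sigma_iu^{n-i}$$
with $\sigma_i\in A$ invariant. The element $\sigma_n$ is a unit times the quantum determinant, so it is not a zero divisor.

On $A\otimes\Lambda^n\subset A\otimes\Lambda^r\otimes\Lambda^{n-r}$, the series $\chi(u)\Delta_r(u)^{-1}\otimes\mathrm{id}$ agrees with $\prod_{i>r}(u-X_i)$. The generator of $\Lambda^n$ is a nondegenerate tensor in $\Lambda^r\otimes\Lambda^{n-r}$. Hence $\chi/\Delta_r$ is a polynomial. This gives a homomorphism
$$C_r:=k[x_1,\dots,x_r]^{\mathfrak S_r}\otimes k[y_1,\dots,y_{n-r}]^{\mathfrak S_{n-r}}\longrightarrow E_r$$
sending $\prod(u-x_i)$ to $\Delta_r$ and $\prod(u-y_j)$ to $\chi/\Delta_r$.

We write $e_r=x_1\cdots x_r$, and $e_s(y)$ for the elementary symmetric polynomials in $y$. Primes denote the corresponding objects for $W$. For $r\le m$, let $f\mapsto f'$ be the surjection $C_r\to C'_r$ that sets the last $c$ variables $y_j$ to zero.

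**Lemma 2.** *(a) For $r\le m$, an element $f\in C_r$ acts on $Q\otimes\Lambda^r_W\subset Q\otimes\Lambda^r$ as $f'$. (b) The map $C_r\to E_r$ is an isomorphism.*

*Proof.* (a) The assertion is clear for the coefficients of $\Delta_r$. It remains to show that $\chi=u^c\chi'$ in $Q$.

Grade $V^{\otimes n}$ by the number of factors in $K$. The $S_i$ preserve this degree, and over $Q$ the $X_i$ do not raise it. Since $\Lambda^n$ is homogeneous, we may compute $\chi$ using the degree-preserving parts $X_i^0$. These satisfy the same relations and arise from $X^0=Y\oplus0$.

For $i>m$, the operator $S_1\cdots S_{i-1}$ maps $W^{\otimes m}\otimes K^{\otimes c}$ into $K\otimes V^{\otimes(n-1)}$. So $X_i^0$ kills $Q\otimes W^{\otimes m}\otimes K^{\otimes c}$. Hence $\prod_i(u-X_i^0)$ acts on $Q\otimes\Lambda^m_W\otimes K^{\otimes c}$ as $u^c\chi'(u)$. This product commutes with the Hecke algebra, and $\Lambda^n$ lies in the Hecke submodule generated by $\Lambda^m_W\otimes K^{\otimes c}$. This proves (a).

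(b) We prove injectivity by induction on $n$ and on the degree. The cases $r=n$ and $r=0$ are equivalent, so assume $r<n$ and take $m=n-1$. Suppose a homogeneous $f$ acts as zero. By (a), Lemma 1 and induction, $f'=0$. Thus $f=e_{n-r}(y)g$. Then $\sigma_ng=e_rf$ acts as zero, so $g$ acts as zero, and $g=0$ by induction.

The degree $d$ part of $E_r$ is $\operatorname{Hom}_G(\Lambda^r\otimes\Lambda^{r\vee},A_d)$. By (S1) its dimension depends only on characters, so we may compute it for $k=\mathbb C$ and $q=1$. In that case restriction to diagonal matrices embeds $E_r$ in
$$\big(\mathbb C[z_1,\dots,z_n]\otimes\operatorname{End}_{\rm torus}\Lambda^r\big)^{\mathfrak S_n}\cong C_r .$$
This dimension bound gives surjectivity. ∎

From now on we identify $C_r$ with $E_r$. For $p\ge1$ and $0\le\rho<n$, define the ideal
$$\mathfrak a_r(p,\rho)=\big(e_r^{\,p}\,e_s(y):\ s\ge0,\ r+s>\rho\big)\subset C_r .$$
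These generators are analogues of those in [DP].

Call a map $\tau:\Lambda^j\otimes\Lambda^{j\vee}\to\Lambda^r\otimes\Lambda^{r\vee}$ *special* if $j\le r$ and $\tau=(\xi\otimes\mathrm{id})(\mathrm{id}\otimes\eta)$ for some $G$-maps
$$\xi:\Lambda^j\otimes\Lambda^{r-j}\to\Lambda^r,\qquad \eta:\Lambda^{j\vee}\to\Lambda^{r-j}\otimes\Lambda^{r\vee}.$$
For $f\in C_r$, define $\tau^*f\in C_j$ by $\widehat{\tau^*f}=\widehat f\circ(\mathrm{id}\otimes\tau)$. This is a kind of partial trace.

**Lemma 3.** *If $\tau$ is special, then $\tau^*\mathfrak a_r(p,\rho)\subset\mathfrak a_j(p,\rho)$.*

*Proof.* Take $m=\rho$. We claim that
$$\mathfrak a_r(p,\rho)=\{f\in e_r^{\,p}C_r:\ \text{all entries of }f\text{ lie in }\mathfrak k\}.$$
For $r>m$ both sides equal $e_r^{\,p}C_r$, by (5). For $r\le m$, formula (5) and Lemma 2 show that $ge_r^{\,p}$ vanishes on $Q\otimes\Lambda^r$ exactly when $g'=0$. The kernel of $g\mapsto g'$ is generated by the $e_s(y)$ with $s>m-r$. This proves the claim.

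The entries of $\tau^*f$ are linear combinations of those of $f$, so it remains to check divisibility by $e_j^{\,p}$. By (S2),
$$e_r^{\,p}\,\xi=\xi\,(X_{j+1}\cdots X_r)^p\,(e_j^{\,p}\otimes\mathrm{id}).$$
The last factor commutes with $\mathrm{id}\otimes\eta$. Hence $\tau^*(ge_r^{\,p})\in E_j\,e_j^{\,p}$. ∎

**Lemma 4.** *Let $M,N$ be tensor products of exterior powers. Every $G$-map $M\otimes N^\vee\to\Lambda^r\otimes\Lambda^{r\vee}$ is a sum of composites*
$$M\otimes N^\vee\xrightarrow{a\otimes b^\vee}\Lambda^j\otimes U\otimes U^\vee\otimes\Lambda^{j\vee}\xrightarrow{\mathrm{ev}_U}\Lambda^j\otimes\Lambda^{j\vee}\xrightarrow{\tau}\Lambda^r\otimes\Lambda^{r\vee}.$$
*Here $U$ is a tensor product of exterior powers, $a:M\to\Lambda^j\otimes U$ and $b:\Lambda^j\otimes U\to N$ are $G$-maps, and $\tau$ is special.*

*Proof.* Identify left and right duals by the ribbon structure. View the given map as $\varphi:N^\vee\to M^\vee\otimes\Lambda^r\otimes\Lambda^{r\vee}$. Compose with $\beta_{M^\vee,\Lambda^r}$ and move $\Lambda^r$ to the source by duality. This gives a map $\Lambda^{r\vee}\otimes N^\vee\to M^\vee\otimes\Lambda^{r\vee}$. By the dual of (S2), we may assume it is a double coset diagram with negative crossings.

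Group its strands into four bundles, according to their source ($\Lambda^{r\vee}$ or $N^\vee$) and their target ($M^\vee$ or $\Lambda^{r\vee}$). Let $s$ be the thickness of the strand from $\Lambda^{r\vee}$ to $\Lambda^{r\vee}$, and put $j=r-s$. By (co)associativity and the braid relations, the diagram factors as
$$\Lambda^{r\vee}\otimes N^\vee\to(\Lambda^{j\vee}\otimes\Lambda^{s\vee})\otimes(U^\vee\otimes\Lambda^{j\vee})\to(\Lambda^{j\vee}\otimes U^\vee)\otimes(\Lambda^{s\vee}\otimes\Lambda^{j\vee})\to M^\vee\otimes\Lambda^{r\vee}.$$
Each outer arrow is a tensor product of two maps, and the middle arrow is a negative crossing.

Moving $\Lambda^r$ back, we find that $(\beta_{M^\vee,\Lambda^r}\otimes\mathrm{id})\varphi$ is the composite
$$N^\vee\xrightarrow{b^\vee}U^\vee\Lambda^{j\vee}\xrightarrow{\eta}U^\vee\Lambda^s\Lambda^{r\vee}\xrightarrow{\beta_{U^\vee,\Lambda^s}}\Lambda^sU^\vee\Lambda^{r\vee}\xrightarrow{a_2}\Lambda^s\Lambda^jM^\vee\Lambda^{r\vee}\xrightarrow{\xi_0}\Lambda^rM^\vee\Lambda^{r\vee},$$
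with tensor signs and identities omitted. Write $a_2=\beta_{M^\vee,\Lambda^j}\,a_1$, where $a_1:U^\vee\to M^\vee\otimes\Lambda^j$. Put $\xi=\xi_0\,\beta_{\Lambda^j,\Lambda^s}$. Naturality and the hexagon identities give
$$\varphi=(\mathrm{id}\otimes\xi\otimes\mathrm{id})(a_1\otimes\eta)\,b^\vee .$$
Now let $a$ correspond to $a_1$ by duality. ∎

## 5. A vanishing theorem

Write $\operatorname{Ind}=\operatorname{Ind}_P^G$. Call a $P$-module *acyclic* if $R^{i}\operatorname{Ind}$ vanishes on it for all $i>0$.

**Lemma 5.** *If $\nu_1\le c$, then $\nabla_H(\nu)$ is acyclic. Its induction is $\nabla(0^c,\nu)$ if $\nu_1\le0$, and zero otherwise. Consequently a good $H$-module $M\le c$ is acyclic, and $\operatorname{Ind}M$ is good and $\le0$.*

*Proof.* The case $m=0$ is trivial. By Kempf's theorem for the Levi subgroup,
$$R\operatorname{Ind}\nabla_H(\nu)=R\operatorname{Ind}_B^G(\nu_m,\dots,\nu_1,0^c).$$
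If $\nu_1\le0$, apply Kempf's theorem for $G$. Otherwise induce first in the last $c+1$ coordinates. It then suffices to show, for quantum $GL_{c+1}$, that $(a,0^c)$ has no cohomology when $1\le a\le c$.

For this group put $V_1=\langle v_1\rangle$ and $\bar V=V/V_1$, and induce from the stabilizer of $V_1$. We show that $V_1^{\otimes a}\otimes\Lambda^b\bar V$ has no cohomology if $a\ge1$ and $a+b\le c$. For $a=1$ its cohomology is that of the weight $(1,0^{c-b},1^b)$, which vanishes by (S1). To pass from $a$ to $a+1$, tensor
$$0\to V_1\otimes\Lambda^b\bar V\to\Lambda^{b+1}V\to\Lambda^{b+1}\bar V\to0$$
with $V_1^{\otimes a}$ and apply the tensor identity to the middle term. ∎

Let $D\subset A$ be the sum of the images of the coefficient maps of the $\Lambda^\gamma$ with $\gamma_1>m$.

**Lemma 6.**

1. *Both $D$ and the kernel of $\bigoplus_{\gamma_1>m}\Lambda^\gamma\otimes(\Lambda^\gamma)^\vee\to D$ are good.*
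2. *The map $\bigoplus_\gamma\Lambda^\gamma\boxtimes(\Lambda^\gamma_W)^\vee\to\bar F$ is onto. Its target and kernel are filtered by modules $\nabla(\lambda)\boxtimes\nabla_H(\nu)$ with $\nabla_H(\nu)\le0$.*
3. *$A/D\cong\operatorname{Ind}Q$. In particular $D$ is the largest $G$-submodule of $\mathfrak k$.*

*Proof.* In each degree $D$ is a term of the Cauchy filtration. The kernel in part 1 is filtered by the kernels of the maps onto the Cauchy factors. So part 1 follows from (S3) and (S1).

On $P$-modules that are $\le0$, consider the quotient by all weight spaces whose last $c$ coordinates are not all zero. This is an exact functor. It sends $(\Lambda^\gamma)^\vee$ to $(\Lambda_W^\gamma)^\vee$ and $\nabla(0^c,\nu)$ to $\nabla_H(\nu)$, and it kills the other induced modules that are $\le0$. Applied in the second factor, it sends $F$ to $\bar F$. Applying it to the Cauchy filtration proves part 2.

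The natural map $A\to\operatorname{Ind}Q$ kills $D$. By Lemma 5 and the tensor identity, it is an isomorphism on each remaining Cauchy factor. This proves part 3. ∎

Call a graded equivariant $A$-module $N$ *$c$-admissible* if it is good and $\operatorname{Tor}_i^A(k,N)\le c$ for all $i$. We use the same definition over $A'$.

**Lemma 7.** *A $c$-admissible module $N$ has a graded resolution, finite in each degree, by modules $A\otimes M_i$ with $M_i$ good and $M_i\le c$.*

*Proof.* Suppose we have a bounded complex of such modules, generated in degrees $<d$, with an augmentation to $N$. Suppose also that the augmented complex $\mathcal C$ is exact in degrees $<d$. For $d=0$ take $\mathcal C=N$.

The degree $d$ part $\mathcal E$ of $\mathcal C$ is a bounded complex of good modules. By the bar construction, its homology equals that of $(k\otimes_A^{\mathbf L}\mathcal C)_d$. Up to a shift this is $\operatorname{Tor}^A(k,N)_d$, so it is $\le c$.

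Thus $\mathcal E/\mathcal E_{\le c}$ has homology $\le c$, while its terms are filtered by modules $\nabla(\nu)$ with $\nu_1>c$. The second property implies that $R\operatorname{Hom}$ into this complex vanishes from every Weyl module that is $\le c$. If the complex had nonzero homology, such a Weyl module would map nontrivially to the socle of its leftmost nonzero homology module, a contradiction. So $\mathcal E_{\le c}\to\mathcal E$ is a quasi-isomorphism.

Replace $\mathcal C$ by the cone of $A\otimes\mathcal E_{\le c}\to\mathcal C$. This changes nothing below degree $d$ and makes degree $d$ exact. Continue with $d+1$. ∎

For a graded $H$-equivariant $A'$-module $N$, put
$$\Phi(N)=\operatorname{Ind}(Q\otimes_{A'}N).$$
This is a $G$-equivariant $A$-module, and $\Phi(A')=A/D$.

**Proposition 8.** *Let $c=n-m$. If $N$ is $c$-admissible over $A'$, then $Q\otimes_{A'}N$ is acyclic and $\Phi(N)$ is $c$-admissible over $A$. The graded character of $\Phi(N)$ is determined by that of $N$, by a rule independent of $k$ and $q$.*

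*Proof.* First let $N=A'\otimes M$, with $M$ good and $M\le c$. By Lemmas 5 and 6, $\bar F\otimes M$ is acyclic for induction in the second factor. The induced $F$-module $\widetilde N$ is filtered by external products of good modules, and its second weights are $\le0$. By the tensor identity, $Q\otimes M$ is acyclic and $\Phi(N)=\Theta(\widetilde N)$. So $\Phi(N)$ is good.

Since $\Theta$ is exact and monoidal, it carries the bar complex of $\widetilde N$ over $F$ to that of $\Phi(N)$ over $A$. It adds first and second weights. All second weights in this complex are $\le0$. It therefore suffices to show that the first weights of $\operatorname{Tor}^F(k,\widetilde N)$ are $\le c$.

The bar complex of $\widetilde N$ is obtained by inducing the bar complex of $\bar F\otimes M$. The latter has acyclic terms, is bounded in each degree, and splits according to the first weight. So it suffices to bound the first weights of $\operatorname{Tor}^F(k,\bar F)$.

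Let $F''\subset F$ be the subalgebra generated by the last $c$ rows. By PBW, $F$ is a free right $F''$-module, and $\bar F=F\otimes_{F''}k$. Hence
$$\operatorname{Tor}^F(k,\bar F)=\operatorname{Tor}^{F''}(k,k).$$
The PBW algebra $F''$ is Koszul [Pr], so this space has the character of the exterior algebra on the entries of a $c\times n$ matrix. Each column has $c$ entries. Hence the first weights are $\le c$, as required.

For general $N$, take the resolution $A'\otimes M_\bullet$ of Lemma 7. By Lemma 1, $Q\otimes M_\bullet$ resolves $Q\otimes_{A'}N$. It has acyclic terms and is finite in each degree. So $Q\otimes_{A'}N$ is acyclic, and $\Phi(A'\otimes M_\bullet)$ resolves $\Phi(N)$. Admissibility now follows from (S1) and the long exact sequences for Tor.

Finally, $\sum_i(-1)^i\operatorname{ch}M_i=\operatorname{ch}N/\operatorname{ch}A'$, and Lemma 5 computes $\operatorname{ch}\Phi(N)$ from this sum. ∎

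## 6. The nilpotent fibre

Let $I\subset A$ be a $G$-stable ideal, and consider a family of operators $f\in C_r$, for various $r$, with entries in $I$. We say that the family *strongly generates* $I$ if every $G$-map from a tilting module to $I$ is a sum of maps that factor through the $\widehat f$. Adding multiples of the $f$ to the family makes no difference, because $\widehat{fg}=\widehat f\circ(g\otimes\mathrm{id})$.

Suppose $I$ is good and is strongly generated by a finite homogeneous family. Then *the sum of the maps $\widehat f$ is onto $I$ and has good kernel*. To see this, choose in each degree a surjection $T\to I_d$ with $T$ tilting and with good kernel. It lifts to the source of $\sum\widehat f$, which proves surjectivity. The fibre product of the two surjections is an extension of good modules. It is also isomorphic to $T\oplus\ker(\sum\widehat f)_d$. So this kernel is good.

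Put $\rho_p=n_{p+1}+\dots+n_\ell$. Let $I_{\mathbf n}\subset A$ be the ideal generated by the entries of the operators in
$$\mathfrak a_r(p,\rho_p),\qquad 0\le r\le n,\quad 1\le p\le\ell. \tag{7}$$

**Theorem 9.** *The ideal $I_{\mathbf n}$ is good and is strongly generated by (7). The quotient $A/I_{\mathbf n}$ is an $n_1$-admissible domain. Its graded character is independent of $k$ and $q$.*

*Proof.* We use induction on $\ell$, starting from the empty partition, where $A=k$ and the ideal is zero. Take $c=n_1$ and $m=\rho_1$. Let $I'\subset A'$ be the ideal for $(n_2,\dots,n_\ell)$.

*Step 1: the induced ideal.* Since $n_2\le c$, the module $A'/I'$ is $c$-admissible. Hence so is the good module $I'$. Strong generation gives a surjection $A'\otimes T_0\to I'$ with good kernel, where $T_0$ is a sum of shifted modules $\Lambda_W^r\otimes\Lambda_W^{r\vee}$. As $T_0\le1\le c$, the kernel is also $c$-admissible. By Proposition 8, the sequence
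$$0\to\Phi(I')\to A/D\to\Phi(A'/I')\to0$$
is exact, and
$$\Phi(A'\otimes T_0)\to\Phi(I')\ \text{ is onto with good kernel.} \tag{8}$$

Define $J\supset D$ by $J/D=\Phi(I')$. It is the largest $G$-submodule of $A$ whose image in $Q$ lies in $QI'$. The ideal $J$ is good. The quotient $A/J$ is $c$-admissible, and its graded character is independent of $k$ and $q$.

The coaction embeds the algebra $A/J$ in $(Q/QI')\otimes\mathcal O_q(GL_n)$. This ring is a central localization of an iterated Ore extension of $Q/QI'$. By Lemma 1 it is a domain, and so is $A/J$.

It remains to show that (7) strongly generates $J$, since this also gives $J=I_{\mathbf n}$.

*Step 2: the entries of (7) lie in $J$.* Let $r+s>\rho_p$. If $r>m$, then $e_r$ vanishes over $Q$. If $r\le m$, then by (5) and Lemma 2 the operator $e_r^{\,p}e_s(y)$ acts on $Q\otimes\Lambda^r$ as
$$\big(e_r^{\,p-1}e_s(y)\big)'\circ e_r .$$
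The primed factor is zero for $p=1$, and has entries in $I'$ for $p\ge2$. So the entries map into $QI'$. They span a $G$-submodule, and therefore lie in $J$.

*Step 3: lifting a map from a tilting module.* Let $\theta:T\to J$ be a $G$-map with $T$ tilting. By (8) and Frobenius reciprocity, its reduction $T\to Q$ is a sum of $P$-maps
$$T\to Q\otimes\Omega\xrightarrow{\ \widehat g\ }Q,\qquad \Omega=\Lambda^r_W\otimes\Lambda_W^{r\vee},\quad g\in\mathfrak a'_r(p,\rho_{p+1}),\quad 1\le p<\ell. \tag{9}$$
Fix one summand.

Tensor the surjection of Lemma 6(2) with $\Omega$. By Lemma 5, its kernel is then acyclic and has good induction. So the first arrow of (9) lifts to a sum of modules $M\otimes M_W^\vee\otimes\Omega$, with $M=\Lambda^\gamma$. Each component corresponds to a $G$-map
$$T\to M\otimes\operatorname{Ind}(M_W^\vee\otimes\Omega).$$
The induced module here is good and $\le0$. By (S1), this map lifts further to a sum of modules $M\otimes N^\vee$, with $N=\Lambda^\delta$. By weights, every $P$-map $N^\vee\to M_W^\vee\otimes\Omega$ factors through the restriction $\mathrm{res}:N^\vee\to N_W^\vee$.

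Thus the first arrow of (9) is a sum of composites
$$T\to M\otimes N^\vee\xrightarrow{L_M\otimes\mathrm{res}}Q\otimes M_W\otimes N_W^\vee\xrightarrow{\mathrm{id}\otimes\psi}Q\otimes\Omega, \tag{10}$$
in which the first arrow is a $G$-map and $\psi$ is an $H$-map.

*Step 4: rewriting (10).* By Lemma 4 for $H$, we may assume $\psi=\tau\circ\mathrm{ev}_{U_W}\circ(a\otimes b^\vee)$ with $\tau$ special. By (S2), $a$ and $b$ extend to $G$-maps $M\to\Lambda^j\otimes U\to N$.

Naturality gives $aL_M=L_{\Lambda^j\otimes U}\,a$. By (5) we may replace $\mathrm{ev}_{U_W}$ by $\mathrm{ev}_U$. By (3),
$$L_{\Lambda^j\otimes U}=(e_j\otimes\mathrm{id})\,\Xi \tag{11}$$
for an equivariant endomorphism $\Xi$ of $A\otimes\Lambda^j\otimes U$. The factor $e_j\otimes\mathrm{id}$ commutes with $\mathrm{ev}_U$. Hence (10) equals $\tau\circ(e_j\otimes\mathrm{res})\circ\theta_1$ modulo $\mathfrak k$, where $\theta_1$ is the $G$-map
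$$T\to M\otimes N^\vee\xrightarrow{\ \mathrm{ev}_U\,(\Xi\otimes\mathrm{id})\,(a\otimes b^\vee)\ }A\otimes\Lambda^j\otimes\Lambda^{j\vee}.$$

By Lemma 3, $\tau^*g\in\mathfrak a'_j(p,\rho_{p+1})$. Choose $f\in\mathfrak a_j(p,\rho_{p+1})$ with $f'=\tau^*g$. By Lemma 2(a), the composite of (10) with $\widehat g$ is the reduction of $\widehat{fe_j}\circ\theta_1$. The operator $fe_j$ lies in $\mathfrak a_j(p+1,\rho_{p+1})$, which is in the list (7).

*Step 5: the remainder.* Subtract all these maps from $\theta$. The remaining $G$-map has image in $\mathfrak k$, hence in $D$. By Lemma 6(1), it lifts through the coefficient maps of the $\Lambda^\gamma$ with $\gamma_1>m$. By (11), each of these factors through $\widehat{e_{\gamma_1}}$. Since $e_{\gamma_1}\in\mathfrak a_{\gamma_1}(1,\rho_1)$, this completes the proof. ∎

**Lemma 10.** *At $t=\mu_1=\dots=\mu_\ell=0$, the relations (1) generate $I_{\mathbf n}$.*

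*Proof.* Here $g_r=u^{d_r}$, where
$$d_r=\sum_j\min(r,n_j)=\min_{0\le p\le\ell}(pr+\rho_p).$$
Let $h_b$ be the complete symmetric polynomial, so that $\Delta_r^{-1}=\sum_bh_b(x)u^{-r-b}$. The ideal $J_0$ defined by (1) is generated by the entries of the $h_b(x)\in C_r$ with $r+b>d_r$.

Both ideals contain $\sigma_1,\dots,\sigma_n$: use $r=n$ for $J_0$, and $r=0$, $p=\ell$ for $I_{\mathbf n}$. We work modulo these elements. Then $h_s(x)=(-1)^se_s(y)$ for every $s$. In particular $h_b=0$ when $r+b>n=\rho_0$.

Let $f$ and $g$ be symmetric polynomials in $a$ and $r-a$ variables. Include $\Lambda^r$ in $\Lambda^a\otimes\Lambda^{r-a}$, apply $f(X_1,\dots,X_a)\,g(X_{a+1},\dots,X_r)$, and merge. By the Hecke symmetrizer formula [M2, §5.5], the result is the operator
$$f*g=\sum_{w\in\mathfrak S_r/(\mathfrak S_a\times\mathfrak S_{r-a})}w\Big(fg\prod_{i\le a<j}\frac{x_i-q^{-2}x_j}{x_i-x_j}\Big).$$
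So the entries of $f*g$ lie in the ideal generated by the entries of $f\in C_a$.

Let $P_\lambda$ be the Hall–Littlewood polynomial with parameter $q^{-2}$. By [M1, III.6, Example 1],
$$h_b=\sum_{|\lambda|=b}q^{-2\sum_i(i-1)\lambda_i}P_\lambda .$$
Fix $p\ge1$. Split $\lambda$ into its $a$ parts that are at least $p$, written $\lambda^++(p^a)$, and its remaining $r-a$ parts $\kappa$, zeros included. The definition [M1, III (2.2)] gives $P_\lambda=(e_a^{\,p}P_{\lambda^+})*P_\kappa$. Summing over $\lambda^+$, we obtain
$$h_b(x_1,\dots,x_r)=\sum_{a=0}^r\ \sum_{\kappa\subset((p-1)^{r-a})}\epsilon_{a,\kappa}\,\big(e_a^{\,p}\,h_{b-pa-|\kappa|}(x_1,\dots,x_a)\big)*P_\kappa , \tag{12}$$
where each $\epsilon_{a,\kappa}$ is a power of $q$.

Suppose $r+b>pr+\rho_p$. Then in each term the index $s=b-pa-|\kappa|$ satisfies
$$a+s\ge r+b-pr>\rho_p .$$
The terms with $a=0$ therefore vanish, and all other terms have entries in $I_{\mathbf n}$. Choosing $p$ with $d_r=pr+\rho_p$ gives $J_0\subset I_{\mathbf n}$; the case $p=0$ was noted above.

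Conversely, let $r\ge1$, $s\ge0$ and $r+s>\rho_p$. Take $b=pr+s$ in (12). The left side has entries in $J_0$. By induction on $r$, so do the terms with $a<r$. The remaining term is a unit times $e_r^{\,p}h_s$. Hence $I_{\mathbf n}\subset J_0$. ∎

## 7. Proofs of Theorem A and Corollary B

All defining relations of $\mathcal B$ are entries of comodule maps. So $\mathcal B$ is a comodule algebra.

**The classical relations.** At $q=1$ and $t=0$ the $L_{ij}$ commute, and $\Delta_r=\Lambda^r(u-L)$. The matrix $\det(u-L)\Delta_r^{-1}$ consists of the signed minors of $u-L$ of size $n-r$. Thus, over any commutative ring, (1) says:
$$\det(u-L)=g_n,\quad\text{and the minors of size }n-r\text{ are divisible by }\prod_j(u-\mu_j)^{\max(n_j-r,0)}. \tag{13}$$
By the Smith normal form, matrices in $O(\mathbf n,\mu)$ satisfy (13). For $\mu=0$ the solutions over $\mathbb C$ are the nilpotent matrices whose Jordan type is dominated by $\mathbf n^t$. They form $\overline O_{\mathbf n}$.

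**A spanning set.** Put $\mathcal B^0=\mathcal B/(t,\mu)\mathcal B$. By Theorem 9 and Lemma 10, all fibres of $\mathcal B^0$ over fields are domains with the same Hilbert series. The fibre at $k=\mathbb C$, $q=1$ is therefore $\mathbb C[\overline O_{\mathbf n}]$.

Each $\mathcal B^0_d$ is a finitely generated $\mathbb Z[q^{\pm1}]$-module of constant fibre dimension. It is therefore projective, and it is free by [Sw]. Lift a homogeneous basis of $\mathcal B^0$ to homogeneous elements $b_i\in\mathcal B$. By the graded Nakayama lemma they span $\mathcal B$ over $R$. We prove that they are independent by constructing enough representations.

**Representations.** Work over $\mathbb Q(q)$ with $t=1$. Take integers $a_1>\dots>a_\ell>0$, and put $\nu=(a_1^{n_1},\dots,a_\ell^{n_\ell})$ and $e=|\nu|$. Embed the simple module $V(\nu)$ in $V^{\otimes e}$.

Let $\mathsf J_i=S_{i-1}\cdots S_1S_1\cdots S_{i-1}$ be the Jucys–Murphy elements. The element $\mathsf J_{e+1}$ is a double braiding, so it preserves $V(\nu)\otimes V$. The operators
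$$X_i=(\mathsf J_{e+i}-1)/\omega$$
on $V(\nu)\otimes V^{\otimes r}$ commute and satisfy $X_{i+1}=S_iX_iS_i+S_i$, where $S_i$ now acts on $V^{\otimes r}$. So the entries of $X_1$ make $V(\nu)$ a right $\mathcal L$-module.

By the Pieri rule, $V(\nu)\otimes\Lambda^r$ is the direct sum of the modules $V(\nu+\sum_{i\in\Gamma}\varepsilon_i)$. Here $|\Gamma|=r$, and $\Gamma$ meets each block of equal parts of $\nu$ in an initial segment. By the content formula [R], a symmetric polynomial in $\mathsf J_{e+1},\dots,\mathsf J_{e+r}$ acts on this summand by its value at $(q^{2(\nu_i+1-i)})_{i\in\Gamma}$.

Specialize the $\mu_j$ so that
$$\mu_{j,s}=\big(q^{2(a_j-n_1-\dots-n_{j-1}-s)}-1\big)/\omega. \tag{14}$$
This is consistent with the recursion for $\mu_{j,s}$. On each summand, $\Delta_r$ is then a product of some of the factors of $g_r$. Hence $V(\nu)$ is a $\mathcal B$-module.

**A lower bound.** Fix $d$, and let $m_d=\dim\mathbb C[\overline O_{\mathbf n}]_{\le d}$. We claim that, for $N\gg0$, the words of length at most $d$ in the $L_{ij}$ span a space of operators on $V(N\nu)$ of dimension at least $m_d$.

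The operator $X_1$ is regular at $q=1$, where it becomes a sum of transpositions. On the natural lattice, the $L_{ij}$ therefore specialize to the matrix units $E_{ji}\in\mathfrak{gl}_n$ acting on the classical simple module. Rank cannot increase under specialization, so it suffices to prove the claim for $\mathfrak{gl}_n(\mathbb C)$.

Choose $m_d$ monomials forming a basis of $\mathbb C[\overline O_{\mathbf n}]_{\le d}$. They are independent on the class of $\operatorname{diag}(\nu)$. Indeed, this class contains all conjugates of $\operatorname{diag}(\nu)+zx$, where $z\in\mathbb C$ and $x\in O_{\mathbf n}$ is strictly block upper triangular. Letting $z\to\infty$ shows that the top-degree part of any polynomial vanishing on the class vanishes on $O_{\mathbf n}$.

Let $v$ be a highest weight vector of $V(\nu)$, and let $v^*$ be the dual weight vector. Realize $V(N\nu)\subset V(\nu)^{\otimes N}$. For $g\in GL_n(\mathbb C)$, consider the matrix coefficient of a word in the $E_{ji}/N$ between $(gv)^{\otimes N}$ and $(gv^*)^{\otimes N}$. As $N\to\infty$ it tends to the value of the corresponding monomial at $g\operatorname{diag}(\nu)g^{-1}$. Choose $m_d$ elements $g$ at which our monomials have an invertible evaluation matrix. The claim follows.

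**Freeness.** There are exactly $m_d$ elements $b_i$ of degree at most $d$, and their images span the operators just considered. So they act independently on $V(N\nu)$ for $N\gg0$.

Suppose $\sum_ip_ib_i=0$ is a homogeneous relation of degree $d$. Then each $p_i|_{t=1}$ vanishes at the point (14) attached to $N\nu$, for every $\nu$ and all large $N$.

After an invertible affine change of variables, $p_i|_{t=1}$ is a polynomial over $\mathbb Q(q)$ in variables $z_j$, and it vanishes at $z_j=q^{2Na_j}$. Suppose it is nonzero. Choose the $a_j$ so that its monomials $z^\alpha$ have distinct values of $\sum_j\alpha_ja_j$. For large $N$ its terms then have distinct degrees in $q$ and cannot cancel. This is a contradiction. So $p_i|_{t=1}=0$, and $p_i=0$ by homogeneity. This proves Theorem A(1).

**The fibres.** Filter $k\otimes_R\mathcal B$ by degree in the $L_{ij}$. The algebra $k\otimes\mathcal B^0$ surjects onto the associated graded algebra, and the basis $\{b_i\}$ shows that this map is an isomorphism. Theorem A(2) now follows from Theorem 9 and Lemma 10.

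In the situation of Theorem A(3), the fibre is a commutative domain. By its Hilbert function, its dimension is $\dim O_{\mathbf n}=n^2-\sum_jn_j^2$. By (13) its spectrum contains $O(\mathbf n,\mu)$, which has the same dimension. So the spectrum is the reduced closure of this class. ∎

**Proof of Corollary B.** Part 1 is Theorem A at $q=1$, $t=\mu=0$, written in the form (13). Call this scheme $\mathcal X$.

For part 2, the choices of a basis of $M$ form a $GL_n$-torsor over the scheme in question. Given a basis, $u$ acts by a matrix $x$, and $u-x$ is a presentation matrix of $M$. Its minors generate the Fitting ideals. So the total space of the torsor is the open subscheme of $\mathcal X\times\operatorname{Mat}_{n\times N}$ on which the $N$ columns generate $M$ over $\mathcal O[u]$. Flatness and geometric reducedness of the fibres descend along the torsor. ∎
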